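\documentclass[12pt]{article}

\usepackage[margin=1.17in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\dv}{\,dv_g}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{\textbf{Sharp finite-rank Lieb--Thirring inequalities on closed manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq2$, and let $\gamma\geq0$, with $\gamma>0$ if $n=2$. We prove that, for every $k\geq1$ and every potential $V\geq0$, the negative eigenvalues of $-\Delta_g+B-V$ satisfy
\[
 \sum_{j=1}^k|\lambda_j(-\Delta_g+B-V)|^\gamma\leq L^{(k)}_{\gamma,n}\int_MV^{\gamma+n/2}\dv,
 \qquad B=C(M,g,\gamma)k^3,
\]
where $L^{(k)}_{\gamma,n}$ is the optimal Euclidean constant of rank $k$. The case $\gamma=0$, $k=1$ is Aubin's conjecture on the best constant in the $H^1$ Sobolev inequality, proved by Hebey and Vaugon. Our result settles the corresponding problem for all ranks and all exponents. The proof needs no information on the Euclidean optimizers. It flattens the metric to second order at finitely many points determined by the potential, and absorbs the error by a weighted energy estimate.
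\end{abstract}

\section{Introduction}

Let $n\geq2$, and let
\begin{equation}\label{eq:range}
 \gamma\geq0\quad\text{if }n\geq3,\qquad \gamma>0\quad\text{if }n=2.
\end{equation}
For a Schr\"odinger operator $H$, we write $\lambda_j(H)$ for its $j$-th negative eigenvalue, counted with multiplicity, and put $\lambda_j(H)=0$ if there are fewer than $j$ of them. Let $L^{(k)}_{\gamma,n}$ be the smallest constant in the finite-rank Lieb--Thirring inequality
\begin{equation}\label{eq:euclid}
 \sum_{j=1}^k|\lambda_j(-\Delta-W)|^\gamma\leq L^{(k)}_{\gamma,n}\int_{\Rn}W^{\gamma+n/2}\,dx,
 \qquad 0\leq W\in L^{\gamma+n/2}(\Rn),
\end{equation}
with the convention $0^0=0$. These constants are bounded in $k$, by Lieb--Thirring \cite{LT} for $\gamma>0$ and by Cwikel \cite{Cwikel}, Lieb \cite{Lieb} and Rozenblum \cite{Rozenblum} for $\gamma=0$. In the latter case there is the finer quantity
\[
 Y_{k,n}=\inf\left\{\int_{\Rn}W^{n/2}\,dx:\ 0\leq W\in L^{n/2}(\Rn),\ \lambda_k(-\Delta-W)<0\right\},
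\]
and $L^{(k)}_{0,n}=\max_{j\leq k}j/Y_{j,n}$. Up to normalization, $Y_{k,n}^{2/n}$ is the $k$-th Yamabe invariant of the round sphere, introduced by Ammann--Humbert \cite{AH}; see Frank--Gontier--Lewin \cite{FGL}.

Now let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n$. Small constant potentials show that \eqref{eq:euclid} cannot hold on $M$ unless a positive constant $B$ is added to the Laplacian. The best constant problem asks whether some finite $B$ restores the inequality with exactly the Euclidean constant.

For $k=1$ and $\gamma=0$, this is, by duality, Aubin's conjecture \cite{Aubin} that
\begin{equation}\label{eq:HV}
 \|u\|_{L^{2n/(n-2)}(M)}^2\leq S_n^2\int_M\bigl(|\nabla u|^2+Bu^2\bigr)\dv,
 \qquad u\in H^1(M),
\end{equation}
where $S_n=Y_{1,n}^{-1/n}$ is the Euclidean Sobolev constant. Hebey--Vaugon \cite{HV} proved it by blow-up analysis, and Aubin--Li \cite{AubinLi} and Druet \cite{Druet} obtained the $W^{1,p}$ versions. For $k=1$ and $\gamma>0$, the dual statement is an optimal Gagliardo--Nirenberg inequality; see Brouttelande \cite{Brouttelande} and Ceccon--Montenegro \cite{CM}. Ammann--Humbert \cite{AH} treated $k=2$, $\gamma=0$, by applying \eqref{eq:HV} to the positive and negative parts of a second eigenfunction. That argument is sharp because $Y_{2,n}=2Y_{1,n}$.

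In general, no such reduction to rank one is possible. One has $Y_{n+2,n}<(n+2)Y_{1,n}$ for $n\geq7$ \cite{GGM,AH,FGL}, and $L^{(2k)}_{\gamma,n}>L^{(k)}_{\gamma,n}$ for all $k$ when $\gamma>\max\{0,2-n/2\}$ \cite{FGL}. Optimizers for \eqref{eq:euclid} exist \cite{FGL}, but for most $k$ and $\gamma$ neither their shape nor the value of the constant is known. Their eigenfunctions solve coupled systems and may change sign, and optimizing sequences may split into several bubbles.

Our main theorem solves the problem for every rank and every exponent in \eqref{eq:range}.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\geq2$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item If $n\geq3$, there is $C=C(M,g)$ such that, for all $k\geq1$, $B\geq Ck^3$ and $0\leq V\in L^{n/2}(M)$,
\begin{equation}\label{eq:main-CLR}
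 \lambda_k(-\Delta_g+B-V)<0\quad\Longrightarrow\quad\int_MV^{n/2}\dv\geq Y_{k,n}.
\end{equation}
\item If $\gamma$ satisfies \eqref{eq:range}, there is $C=C(M,g,\gamma)$ such that, for all $k\geq1$, $B\geq Ck^3$ and $0\leq V\in L^{\gamma+n/2}(M)$,
\begin{equation}\label{eq:main-LT}
 \sum_{j=1}^k|\lambda_j(-\Delta_g+B-V)|^\gamma\leq L^{(k)}_{\gamma,n}\int_MV^{\gamma+n/2}\dv.
\end{equation}
\end{enumerate}
For no value of $B$ can $Y_{k,n}$ be replaced by a larger number, or $L^{(k)}_{\gamma,n}$ by a smaller one.
\end{theorem}

To our knowledge, on a general manifold this was known only in the cases listed above. For $\gamma=1$, the theorem has a dual form. If $u_1,\dots,u_k\in H^1(M)$ are orthonormal in $L^2(M)$, then
\[
 \sum_{j=1}^k\int_M|\nabla u_j|^2\dv+Bk\geq
 \frac n{n+2}\left(\frac{n+2}2L^{(k)}_{1,n}\right)^{-2/n}\int_M\Bigl(\sum_{j=1}^ku_j^2\Bigr)^{1+2/n}\dv.
\]
This follows from \eqref{eq:main-LT} and the variational principle for sums of eigenvalues, with $V^{n/2}=2\sum_ju_j^2/\bigl((n+2)L^{(k)}_{1,n}\bigr)$.

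The bound $Ck^3$ is not claimed to be optimal. In particular, we do not decide whether $B$ can be chosen independently of $k$, which would give the Euclidean constant for the sum over all negative eigenvalues. Lieb--Thirring inequalities with explicit constants on the two-dimensional sphere and torus were proved by Ilyin \cite{Ilyin}. For higher conformal eigenvalues on closed manifolds, see Humbert--Petrides--Premoselli \cite{HPP}. Their asymptotics and their relation to finite-rank Cwikel--Lieb--Rozenblum constants are studied in the recent preprint \cite{Weyl}.

Part (i) comes from a comparison principle that applies to all negative eigenvalues at once.

\begin{theorem}\label{thm:transplant}
Let $(M,g)$ be as above, with $n\geq3$. There is $C=C(M,g)$ with the following property. For every $0\leq V\in L^{n/2}(M)$ there is a compactly supported $W\geq0$ on $\Rn$ such that $\|W\|_{L^q(\Rn)}\leq\|V\|_{L^q(M)}$ for all $1\leq q\leq\infty$, and
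\[
 \lambda_j(-\Delta-W)\leq\lambda_j(-\Delta_g+B-V)
 \qquad\text{for all }j\geq1,\quad B\geq C\Bigl(1+\int_MV^{n/2}\dv\Bigr)^3.
\]
\end{theorem}

A normal chart distorts the metric by the square of the distance to its center. Keeping the Euclidean constant therefore requires a bound on a second moment of the energy. In the proofs of \eqref{eq:HV}, this comes from the asymptotic analysis of a concentrating family of solutions. Frank--Jin--Wang--Xiong \cite{FJWX}, working with a constrained Sobolev inequality on the sphere, absorb localization errors by second moment estimates derived from quantitative stability. No such stability is known for \eqref{eq:euclid} in general, so we work with the potential directly.

We attach to $V$ a critical radius $\rho(x)$. This is a variant of Shen's auxiliary function \cite{Shen}, and it goes back to the covering argument of Rozenblum \cite{Rozenblum}. An inequality of Fefferman--Phong type \cite{Fefferman} shows that errors of relative size $\rho^2$ in the energy cost only a multiple of the squared $L^2$-norm. Where $\rho$ is small, it dominates the distance to a finite set, and we build a single chart that is isometric to second order at every point of this set. For $\gamma=0$, the number of points is controlled by $\int_MV^{n/2}\dv$. For $\gamma>0$, we first replace $V$ by a potential that is optimal among those below it, in the spirit of Bucur's shape subsolutions \cite{Bucur}, and then show that $Ck$ points suffice. Taking $k=1$ gives a proof of \eqref{eq:HV} without blow-up analysis.

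Section~\ref{sec:estimates} contains the estimates for the critical radius, the construction of the chart, and the comparison with $\Rn$. Both theorems, including the optimality of the constants, are proved in Section~\ref{sec:proof}.

All functions are real-valued. The Riemannian distance is $d$, open geodesic balls are $B_r(x)$, and $g_0$ is the Euclidean metric. We set $Q_V(f)=\int_M(|\nabla f|^2-Vf^2)\dv$ and define $Q_W$ on $\Rn$ in the same way. The letter $C$ stands for positive constants that depend only on $(M,g)$ and $\gamma$. They never depend on $V$, $k$ or $B$.

\section{Critical radius and local flattening}\label{sec:estimates}

Throughout this section, $\gamma$ satisfies \eqref{eq:range},
\[
 p=\gamma+\frac n2>1,\qquad p'=\frac p{p-1},\qquad 0\leq V\in L^p(M).
\]
A \emph{normal chart} at $z\in M$ is a map $\phi=\iota\circ\exp_z^{-1}$, where $\iota:T_zM\to\Rn$ is an affine isometry. By compactness, we may fix $r_0>0$ below the injectivity radius such that every normal chart at any point $z$ satisfies, for $x,y\in B_{r_0}(z)$,
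\begin{equation}\label{eq:normal}
 \begin{gathered}
 \tfrac12d(x,y)\leq|\phi(x)-\phi(y)|\leq2d(x,y),\\
 |\phi^*g_0-g|(x)\leq Cd(x,z)^2,\qquad|\nabla d\phi|(x)\leq Cd(x,z).
 \end{gathered}
\end{equation}
The last bound holds because the Christoffel symbols vanish at the center.

For a number $\varepsilon>0$, to be fixed in Lemma~\ref{lem:FP}, define the \emph{critical radius}
\[
 \rho(x)=\max\left\{r\in(0,r_0]:\ r^{2\gamma}\int_{B_r(x)}V^p\dv\leq\varepsilon\right\}.
\]
The expression $r^{2\gamma}\int_{B_r(x)}V^p\dv$ is continuous and nondecreasing in $r$, and it tends to zero with $r$, uniformly in $x$. Hence $\rho$ is well defined, $\inf_M\rho>0$, and
\begin{equation}\label{eq:saturation}
 \rho(x)^{2\gamma}\int_{B_{\rho(x)}(x)}V^p\dv=\varepsilon\qquad\text{if }\rho(x)<r_0.
\end{equation}
If $r=\rho(x)-d(x,y)>0$, then $B_r(y)\subset B_{\rho(x)}(x)$, so $\rho(y)\geq r$. Thus $\rho$ is $1$-Lipschitz.

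\begin{lemma}\label{lem:FP}
One can choose $\varepsilon=\varepsilon(M,g,\gamma)>0$ so that
\begin{equation}\label{eq:FP}
 \int_MVf^2\dv\leq\frac12\int_M\bigl(|\nabla f|^2+\rho^{-2}f^2\bigr)\dv,\qquad f\in H^1(M).
\end{equation}
Moreover, let $u\in H^1(M)$ satisfy $\|u\|_{L^2(M)}=1$ and $(-\Delta_g-V)u=Eu$, where $E\leq-\kappa^2$ for some $\kappa>0$. Then, for every integer $m\geq1$,
\begin{equation}\label{eq:moments}
 \int_M\rho^{2m}Vu^2\dv\leq C_m\kappa^{2-2m},
\end{equation}
where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
The exponent $2p'$ is finite, and it is at most $2n/(n-2)$ if $n\geq3$. Since $2-n/p=2\gamma/p$, the rescaled Sobolev inequality on a ball gives, for $r\leq r_0$,
\[
 \|f\|_{L^{2p'}(B_r(x))}^2\leq Cr^{2\gamma/p}\int_{B_r(x)}\bigl(|\nabla f|^2+r^{-2}f^2\bigr)\dv.
\]
Take $r=\rho(x)/2$. On $B_r(x)$ we have $r\leq\rho\leq3r$, so H\"older's inequality yields
\begin{equation}\label{eq:local-FP}
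 \int_{B_{\rho(x)/2}(x)}Vf^2\dv\leq C\varepsilon^{1/p}\int_{B_{\rho(x)/2}(x)}\bigl(|\nabla f|^2+\rho^{-2}f^2\bigr)\dv.
\end{equation}
For fixed $y$, the set $\{x:d(x,y)<\rho(x)/2\}$ contains $B_{\rho(y)/3}(y)$ and is contained in $B_{\rho(y)}(y)$. On this set, $2\rho(y)/3\leq\rho(x)\leq2\rho(y)$. The integral of $\rho(x)^{-n}$ over it therefore lies between $C^{-1}$ and $C$. Multiplying \eqref{eq:local-FP} by $\rho(x)^{-n}$ and integrating in $x$, we obtain \eqref{eq:FP} with $C\varepsilon^{1/p}$ in place of $1/2$. We fix $\varepsilon$ so that $C\varepsilon^{1/p}\leq1/2$.

For \eqref{eq:moments}, we use Agmon's weighted identity \cite{Agmon}. Put $I_m=\int_M\rho^{2m}u^2\dv$. Testing the equation with $\rho^{2m}u$ gives
\[
 Q_V(\rho^mu)-EI_m=\int_M|\nabla\rho^m|^2u^2\dv\leq m^2I_{m-1}.
\]
By \eqref{eq:FP}, $Q_V(\rho^mu)\geq\int_M\rho^{2m}Vu^2\dv-I_{m-1}$. Hence
\[
 \int_M\rho^{2m}Vu^2\dv+\kappa^2I_m\leq(m^2+1)I_{m-1}.
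\]
Since $I_0=1$, induction gives $I_m\leq C_m\kappa^{-2m}$ and \eqref{eq:moments}.
\end{proof}

By \eqref{eq:FP}, the form $Q_V$ is closed and bounded below on $H^1(M)$, so $-\Delta_g-V$ has discrete spectrum. We now introduce the dimensionless quantity
\[
 A(V)=\int_M\rho^{2\gamma}V^p\dv.
\]
For $\gamma=0$ it equals $\int_MV^{n/2}\dv$. It bounds the number of points at which $V$ concentrates.

\begin{lemma}\label{lem:net}
There is a nonempty finite set $Z\subset M$ such that
\begin{equation}\label{eq:net}
 \#Z\leq C\bigl(1+A(V)\bigr),\qquad d(x,Z)\leq7\rho(x)\quad\text{whenever }\rho(x)<r_0.
\end{equation}
\end{lemma}

\begin{proof}
If $\rho\equiv r_0$, any single point will do. Otherwise, write $D_z=B_{\rho(z)}(z)$, and call $z$ \emph{low} if $\rho(z)<r_0$ and $\rho\geq\rho(z)/2$ on $D_z$.

Let $\rho(x)<r_0$. If $x$ is not low, there is $x_1\in D_x$ with $\rho(x_1)<\rho(x)/2$. We repeat this step as long as possible. Since $\inf_M\rho>0$, it ends at a low point $z$ with
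\begin{equation}\label{eq:descent}
 d(x,z)\leq2\rho(x),\qquad\rho(z)\leq\rho(x).
\end{equation}

By \eqref{eq:saturation}, every low point satisfies $\int_{D_z}\rho^{2\gamma}V^p\dv\geq4^{-\gamma}\varepsilon$. A family of low points whose balls $D_z$ are pairwise disjoint thus has at most $4^\gamma A(V)/\varepsilon$ elements. Let $Z$ be a maximal such family. For each low point $z$ there are $z'\in Z$ and $y\in D_z\cap D_{z'}$. Then
\[
 \rho(z')\leq2\rho(y)\leq4\rho(z),\qquad d(z,z')\leq\rho(z)+\rho(z')\leq5\rho(z).
\]
Together with \eqref{eq:descent}, this proves \eqref{eq:net}.
\end{proof}

The points of $Z$ may be arbitrarily close to each other. The constants in the next lemma do not depend on their mutual distances.

\begin{lemma}\label{lem:flatten}
There is $c_0=c_0(M,g)>0$ with the following property. Let $Z\subset M$ consist of $N\geq1$ points, and set
\[
 \tau=c_0N^{-3/2},\qquad U=\{x\in M:d(x,Z)<\tau\}.
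\]
Then there is a diffeomorphism $\Phi$ of $U$ onto an open subset of $\Rn$ such that
\begin{equation}\label{eq:flatten}
 |\Phi^*g_0-g|(x)\leq CN^3d(x,Z)^2,\qquad x\in U.
\end{equation}
\end{lemma}

\begin{proof}
We take $c_0<r_0/3$ and decrease it below. The constants $C$ do not depend on $c_0$. For $i\geq0$, put
\[
 t_i=2^{-i}\tau,\qquad U_i=\{x:d(x,Z)<t_i\}.
\]
In each connected component $K$ of $U_i$, choose a point $z_K\in Z$. Since $K$ is a connected union of at most $N$ balls of radius $t_i$, we have $K\subset B_{2Nt_i}(z_K)$.

We choose a normal chart $\phi_K$ at $z_K$ by induction on $i$. For $i=0$ the choice is arbitrary. Let $i\geq1$, let $K'$ be a component of $U_i$, and let $K$ be the component of $U_{i-1}$ containing it. Then
\[
 K'\subset B_{2Nt_i}(z_{K'})\subset B_{6Nt_i}(z_K)\subset B_{r_0}(z_K).
\]
By \eqref{eq:normal}, the differential $d\phi_K(z_{K'})$ is within $C(Nt_i)^2$ of the linear isometry $R$ in its polar decomposition. Let $\phi_{K'}$ be the normal chart at $z_{K'}$ with
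\[
 \phi_{K'}(z_{K'})=\phi_K(z_{K'}),\qquad d\phi_{K'}(z_{K'})=R.
\]
On $B_{2Nt_i}(z_{K'})$, the Hessians of both charts are bounded by $CNt_i$. Let $\phi_i:U_i\to\Rn$ be the map that equals $\phi_{K'}$ on each component $K'$ of $U_i$, and define $\phi_0$ likewise. Integrating along the geodesics issuing from $z_{K'}$, we get
\begin{equation}\label{eq:consecutive}
 |d\phi_i-d\phi_{i-1}|\leq C(Nt_i)^2,\qquad|\phi_i-\phi_{i-1}|\leq C(Nt_i)^3\qquad\text{on }U_i.
\end{equation}
If $z_{K'}=z_K$, then $\phi_{K'}=\phi_K$. For large $i$, every component of $U_{i-1}$ contains only one point of $Z$, and therefore $\phi_i=\phi_{i-1}$ on $U_i$.

For $i\geq1$, choose $\eta_i\in C_c^\infty(U_i)$ with $0\leq\eta_i\leq1$, $\eta_i=1$ on $U_{i+1}$, and $|\nabla\eta_i|\leq C/t_i$. Extend $h_i=\eta_i(\phi_i-\phi_{i-1})$ by zero to $M$. By \eqref{eq:consecutive},
\begin{equation}\label{eq:correction}
 |dh_i|\leq CN^3t_i^2\qquad\text{on }M.
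\end{equation}
The finite sum $h=\sum_{i\geq1}h_i$ satisfies $|dh|\leq Cc_0^2$, so it is $\frac14$-Lipschitz on $M$ if $c_0$ is small. Define $\Phi=\phi_0+h$ on $U=U_0$.

Let $x\in U\setminus Z$. If $x\notin U_2$, put $i=0$. Otherwise, choose $i\geq1$ with $x\in U_{i+1}\setminus U_{i+2}$. In both cases $t_i\leq4d(x,Z)$, and near $x$ the sum telescopes to
\[
 \Phi=\phi_i+\sum_{l>i}h_l.
\]
By \eqref{eq:correction} and \eqref{eq:normal},
\[
 |d\Phi-d\phi_i|(x)\leq CN^3t_i^2,\qquad|\phi_i^*g_0-g|(x)\leq CN^2t_i^2.
\]
Since $N^3t_i^2\leq c_0^2$, this gives \eqref{eq:flatten} on $U\setminus Z$, and then on $U$ by continuity. For small $c_0$, the right side of \eqref{eq:flatten} is at most $1/2$, so $\Phi$ is a local diffeomorphism.

Finally, if $x$ and $y$ lie in the same component of $U$, then
\[
 |\Phi(x)-\Phi(y)|\geq|\phi_0(x)-\phi_0(y)|-|h(x)-h(y)|\geq\tfrac14d(x,y).
\]
There are finitely many components, and their images are bounded. Adding a suitable constant vector to $\Phi$ on each component makes these images disjoint.
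\end{proof}

We can now move the potential to Euclidean space.

\begin{lemma}\label{lem:transplant}
There are a constant $C_0=C_0(M,g,\gamma)$ and a compactly supported $W\geq0$ on $\Rn$ such that $\|W\|_{L^q(\Rn)}\leq\|V\|_{L^q(M)}$ for all $1\leq q\leq\infty$, and
\begin{equation}\label{eq:comparison}
 \lambda_j(-\Delta-W)\leq\lambda_j(-\Delta_g+B-V)
 \qquad\text{for all }j\geq1,\quad B\geq C_0\bigl(1+A(V)\bigr)^3.
\end{equation}
\end{lemma}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:net}, put $N=\#Z$, and take $\tau$, $U$ and $\Phi$ from Lemma~\ref{lem:flatten}. For a large constant $\Lambda_0=\Lambda_0(M,g,\gamma)$, set
\[
 \Lambda=\Lambda_0N^{3/2},\qquad\theta=\min\{\Lambda\rho,\pi/2\},\qquad\Omega=\{\Lambda\rho\leq\pi/2\}.
\]
The set $\Omega$ is compact, possibly empty, and $|\nabla\theta|\leq\Lambda$. If $\Lambda_0$ is large, then $\rho<r_0$ and $d(\cdot,Z)\leq7\rho<\tau$ on $\Omega$. Thus $\Omega\subset U$, and \eqref{eq:flatten} gives
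\[
 |\Phi^*g_0-g|\leq CN^3\rho^2=C\Lambda_0^{-2}\theta^2\qquad\text{on }\Omega.
\]
Let $J>0$ be the Jacobian of $\Phi$. We fix $\Lambda_0$ so large that, almost everywhere on $\Omega$ and for every $v\in H^1(M)$,
\begin{equation}\label{eq:distortion}
 |J-1|\leq\tfrac15\theta^2,\qquad
 J\,\bigl(|\nabla(v\circ\Phi^{-1})|^2\circ\Phi\bigr)\leq\bigl(1+\tfrac15\theta^2\bigr)|\nabla v|^2.
\end{equation}
Define
\[
 W=\frac V{\max\{1,J\}}\circ\Phi^{-1}\quad\text{on }\Phi(\Omega),\qquad W=0\quad\text{elsewhere}.
\]
Since $J\leq\max\{1,J\}^q$ for $q\geq1$, the bounds on the norms of $W$ follow by a change of variables.

For $f\in H^1(M)$, put
\[
 v=f\cos\theta,\qquad w=f\sin\theta.
\]
The function $v$ vanishes outside $\Omega$. Hence $Tf=v\circ\Phi^{-1}$, extended by zero, belongs to $H^1(\Rn)$. Since $\theta\cos\theta\leq\sin\theta$, we have $J\cos^2\theta\leq(1+\theta^2)\cos^2\theta\leq1$ on $\Omega$, and so
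\begin{equation}\label{eq:contraction}
 \|Tf\|_{L^2(\Rn)}\leq\|f\|_{L^2(M)}.
\end{equation}
Also $\int_{\Rn}W(Tf)^2\,dx=\int_\Omega\min\{1,J\}Vv^2\dv$. By \eqref{eq:distortion},
\begin{equation}\label{eq:error}
 Q_W(Tf)\leq Q_V(v)+\frac15\int_M\theta^2\bigl(|\nabla v|^2+Vv^2\bigr)\dv.
\end{equation}

We absorb the last term into the energy of $w$. Since $|w|\leq\Lambda\rho|f|$, \eqref{eq:FP} gives
\begin{equation}\label{eq:outer}
 \int_MVw^2\dv\leq\frac12\int_M|\nabla w|^2\dv+\frac{\Lambda^2}2\int_Mf^2\dv.
\end{equation}
The IMS localization formula $|\nabla v|^2+|\nabla w|^2=|\nabla f|^2+|\nabla\theta|^2f^2$ now yields
\begin{equation}\label{eq:IMS}
 \begin{aligned}
 Q_V(v)&=Q_V(f)-Q_V(w)+\int_M|\nabla\theta|^2f^2\dv\\
 &\leq Q_V(f)-\frac12\int_M|\nabla w|^2\dv+\frac{3\Lambda^2}2\int_Mf^2\dv.
 \end{aligned}
\end{equation}
On the other hand, $\theta v=b(\theta)w$, where $b(t)=t\cot t$ is Lipschitz on $(0,\pi/2]$ and takes values in $[0,1]$. Therefore
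\[
 \theta|v|\leq|w|,\qquad
 \theta|\nabla v|=|\nabla(b(\theta)w)-v\nabla\theta|\leq|\nabla w|+C\Lambda|f|.
\]
Using \eqref{eq:outer} once more, we obtain
\begin{equation}\label{eq:second-moment}
 \int_M\theta^2\bigl(|\nabla v|^2+Vv^2\bigr)\dv\leq\frac52\int_M|\nabla w|^2\dv+C\Lambda^2\int_Mf^2\dv.
\end{equation}
When \eqref{eq:IMS} and \eqref{eq:second-moment} are inserted in \eqref{eq:error}, the terms containing $\nabla w$ cancel. Since $\Lambda^2=\Lambda_0^2N^3\leq C(1+A(V))^3$, we conclude that
\begin{equation}\label{eq:form}
 Q_W(Tf)\leq Q_V(f)+B\|f\|_{L^2(M)}^2\qquad\text{if }B\geq C_0\bigl(1+A(V)\bigr)^3.
\end{equation}

It suffices to prove \eqref{eq:comparison} when $\mu=\lambda_j(-\Delta_g+B-V)$ is negative. Let $f\neq0$ lie in the span of the first $j$ eigenfunctions. By \eqref{eq:form}, $Q_W(Tf)\leq\mu\|f\|_{L^2(M)}^2<0$, so $Tf\neq0$. By \eqref{eq:contraction} and $\mu<0$,
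\[
 Q_W(Tf)\leq\mu\|Tf\|_{L^2(\Rn)}^2.
\]
This holds on a $j$-dimensional subspace of $H^1(\Rn)$, and the min-max principle gives \eqref{eq:comparison}.
\end{proof}

For $\gamma>0$, we shall also need to estimate what is lost when a part of the potential is removed. Write $\bar\gamma=\max\{1,\gamma\}$.

\begin{lemma}\label{lem:matrix}
Let $\gamma>0$, let $D$ be a positive definite diagonal matrix, and let $P$ be a positive semidefinite symmetric matrix of the same size. Then
\[
 \Tr(D-P)_+^\gamma\geq\Tr D^\gamma-\bar\gamma\Tr(D^{\gamma-1}P).
\]
\end{lemma}

\begin{proof}
Put $X=D-P$. If $\gamma\geq1$, the function $t\mapsto t_+^\gamma$ is convex, and Jensen's inequality gives
\[
 \Tr X_+^\gamma\geq\sum_i(D_{ii}-P_{ii})_+^\gamma\geq\sum_i\bigl(D_{ii}^\gamma-\gamma D_{ii}^{\gamma-1}P_{ii}\bigr).
\]

Let $0<\gamma<1$ and $t>0$. Denote by $x_i$ and $y_i$ the eigenvalues of $X$ and of $(D+t)^{-1/2}X(D+t)^{-1/2}$, in decreasing order. If $y_i>0$, there is an $i$-dimensional subspace whose unit vectors $\xi$ satisfy
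\[
 \xi\cdot X\xi\geq y_i(\xi\cdot D\xi+t)\geq y_i(\xi\cdot X\xi+t).
\]
The first inequality shows that $\xi\cdot X\xi>0$. Hence $y_i<1$ and $x_i\geq ty_i/(1-y_i)$, that is, $y_i\leq x_i/(x_i+t)$. Summing over $i$, we find
\[
 \Tr\bigl((D+t)^{-1}X\bigr)=\sum_iy_i\leq\sum_{x_i>0}\frac{x_i}{x_i+t}.
\]
Now integrate in $t$, using
\[
 a^{\gamma-1}=\frac{\sin\pi\gamma}\pi\int_0^\infty\frac{t^{\gamma-1}}{a+t}\,dt,\qquad a>0.
\]
The result is $\Tr(D^{\gamma-1}X)\leq\Tr X_+^\gamma$, which is the claim.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:transplant}]
This is Lemma~\ref{lem:transplant} with $\gamma=0$, because in that case $A(V)=\int_MV^{n/2}\dv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat $\gamma=0$ first, then $\gamma>0$, and finally the optimality of the constants.

\medskip
\noindent\textit{Step 1. The case $\gamma=0$.}
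Choose a bounded, compactly supported $W_1\geq0$ and $f\in C_c^\infty(\Rn)$ with $Q_{W_1}(f)<0$. Taking $k$ translates of this pair with disjoint supports shows that $Y_{k,n}\leq Ck$.

Suppose that $\int_MV^{n/2}\dv<Y_{k,n}$. The potential $W$ of Theorem~\ref{thm:transplant} satisfies $\int_{\Rn}W^{n/2}\,dx<Y_{k,n}$, so $\lambda_k(-\Delta-W)=0$. It follows that $\lambda_k(-\Delta_g+B-V)=0$ for $B\geq C_0(1+Y_{k,n})^3$, and hence for $B\geq Ck^3$. This proves (i).

For $\gamma=0$, the left side of \eqref{eq:main-LT} is an integer $j\leq k$. If $j\geq1$, then (i), applied with $j$ in place of $k$, gives
\[
 j\leq\frac j{Y_{j,n}}\int_MV^{n/2}\dv\leq L^{(k)}_{0,n}\int_MV^{n/2}\dv.
\]

\medskip
\noindent\textit{Step 2. Selection of a potential for $\gamma>0$.}
Write $p=\gamma+n/2$ and $L=L^{(k)}_{\gamma,n}$, and note that $L\geq L^{(1)}_{\gamma,n}>0$. Fix $B\geq0$, and set
\[
 F(V)=\sum_{j=1}^k|\lambda_j(-\Delta_g+B-V)|^\gamma-L\int_MV^p\dv.
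\]
Suppose that $F(V_0)>0$ for some $0\leq V_0\in L^p(M)$. We have to show that $B<Ck^3$.

The set $\mathcal K=\{V:0\leq V\leq V_0\}$ is weakly sequentially compact in $L^p(M)$. Since $\gamma>0$, the embedding $H^1(M)\subset L^{2p'}(M)$ is compact. Thus $V_i\rightharpoonup V$ in $L^p(M)$ implies
\[
 \sup_{\|f\|_{H^1(M)}\leq1}\left|\int_M(V_i-V)f^2\dv\right|\to0,
\]
and the eigenvalues converge by the min-max principle. Hence $F$ is weakly upper semicontinuous, and it attains its maximum over $\mathcal K$ at some $V$ with $F(V)>0$.

Let $-\kappa_1^2\leq\dots\leq-\kappa_l^2<0$, where $1\leq l\leq k$ and $\kappa_i>0$, be the nonzero numbers among $\lambda_1,\dots,\lambda_k$ for the operator $-\Delta_g+B-V$. Let $u_1,\dots,u_l$ be corresponding orthonormal eigenfunctions. For $0\leq j\leq l$, set
\[
 G_j=\sum_{i=1}^j\kappa_i^{2\gamma-2}u_i^2,\qquad S_j=\{LV^{p-1}>2\bar\gamma G_j\}.
\]
Then $G_0=0$ and $S_0\supset S_1\supset\dots\supset S_l$. We claim that
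\begin{equation}\label{eq:removal}
 \int_{S_j}V^p\dv\leq\frac2L\sum_{i=j+1}^l\kappa_i^{2\gamma},\qquad0\leq j\leq l.
\end{equation}

To prove this, consider $V'=V\mathbf 1_{M\setminus S_j}\in\mathcal K$. On the span of $u_1,\dots,u_j$, the quadratic form of $-\Delta_g+B-V'$ has the matrix $-(D-P)$, where
\[
 D=\operatorname{diag}(\kappa_1^2,\dots,\kappa_j^2),\qquad P_{ii'}=\int_{S_j}Vu_iu_{i'}\dv.
\]
The min-max principle and Lemma~\ref{lem:matrix} give
\[
 \begin{aligned}
 \sum_{i=1}^k|\lambda_i(-\Delta_g+B-V')|^\gamma
 &\geq\sum_{i=1}^j\kappa_i^{2\gamma}-\bar\gamma\int_{S_j}VG_j\dv\\
 &\geq\sum_{i=1}^j\kappa_i^{2\gamma}-\frac L2\int_{S_j}V^p\dv.
 \end{aligned}
\]
For $j=0$ this is trivially true. Therefore
\[
 0\geq F(V')-F(V)\geq\frac L2\int_{S_j}V^p\dv-\sum_{i=j+1}^l\kappa_i^{2\gamma},
\]
which is \eqref{eq:removal}.

\medskip
\noindent\textit{Step 3. The bound $A(V)\leq Ck$.}
Let $\rho$ be the critical radius of the maximizer $V$. For $t>0$, put
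\[
 j(t)=\#\{i\leq l:\kappa_it\geq1\}.
\]
This function is nondecreasing, and $\kappa_it\geq1$ exactly when $i\leq j(t)$. Define the measurable set
\[
 S=\{x\in M:x\in S_{j(\rho(x))}\}.
\]

Since the sets $S_j$ decrease, $S\cap\{\rho>t\}\subset S_{j(t)}$. The layer cake formula and \eqref{eq:removal} give
\begin{equation}\label{eq:inside}
 \begin{aligned}
 \int_S\rho^{2\gamma}V^p\dv
 &\leq\int_0^\infty2\gamma t^{2\gamma-1}\int_{S_{j(t)}}V^p\dv\,dt\\
 &\leq\frac2L\sum_{i=1}^l\kappa_i^{2\gamma}\int_0^{1/\kappa_i}2\gamma t^{2\gamma-1}\,dt=\frac{2l}L.
 \end{aligned}
\end{equation}

Outside $S$ we have $LV^{p-1}\leq2\bar\gamma G_{j(\rho)}$. With $m=\lceil\gamma\rceil$, it follows that on $M\setminus S$,
\[
 \rho^{2\gamma}V^p\leq\frac{2\bar\gamma}L\sum_{i:\,\kappa_i\rho\geq1}\kappa_i^{-2}(\kappa_i\rho)^{2\gamma}Vu_i^2
 \leq\frac{2\bar\gamma}L\sum_{i=1}^l\kappa_i^{2m-2}\rho^{2m}Vu_i^2.
\]
Each $u_i$ is an eigenfunction of $-\Delta_g-V$ with eigenvalue $-\kappa_i^2-B\leq-\kappa_i^2$. By \eqref{eq:moments},
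\begin{equation}\label{eq:outside}
 \int_{M\setminus S}\rho^{2\gamma}V^p\dv\leq\frac{2\bar\gamma C_ml}L.
\end{equation}
Adding \eqref{eq:inside} and \eqref{eq:outside}, and using $l\leq k$ and $L\geq L^{(1)}_{\gamma,n}$, we obtain $A(V)\leq Ck$. The constant is independent of $k$, $B$ and $V_0$.

\medskip
\noindent\textit{Step 4. Conclusion for $\gamma>0$.}
If $B\geq C_0(1+A(V))^3$, then Lemma~\ref{lem:transplant} and the Euclidean inequality \eqref{eq:euclid} give
\[
 \sum_{i=1}^l\kappa_i^{2\gamma}\leq\sum_{i=1}^k|\lambda_i(-\Delta-W)|^\gamma\leq L\int_{\Rn}W^p\,dx\leq L\int_MV^p\dv.
\]
This is incompatible with $F(V)>0$. Hence $B<C_0(1+A(V))^3\leq Ck^3$, and (ii) follows.

\medskip
\noindent\textit{Step 5. Optimality of the constants.}
Let $\gamma$ satisfy \eqref{eq:range}, let $p=\gamma+n/2$, and fix any $B$. Take $0\leq W\in L^p(\Rn)$ and $l\leq k$ with $\lambda_l(-\Delta-W)<0$, and let $0<\eta<|\lambda_l(-\Delta-W)|$. For each $j\leq l$, there is a $j$-dimensional space $E_j\subset C_c^\infty(\Rn)$ on which
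\[
 Q_W(f)\leq\bigl(\lambda_j(-\Delta-W)+\eta\bigr)\|f\|_{L^2(\Rn)}^2.
\]
Let $\widetilde W$ equal $W$ on a ball containing the supports of all these functions, and zero elsewhere. Choose $z\in M$ and a normal chart $\phi$ at $z$ with $\phi(z)=0$. For large $t$, define on $M$
\[
 V_t=t^2\widetilde W(t\phi),\qquad f_t=f(t\phi)\quad(f\in E_j),
\]
extended by zero outside $B_{r_0}(z)$. By \eqref{eq:normal}, the rescaled metrics converge to $g_0$ uniformly on bounded sets. Using the functions $f_t$ in the min-max principle, we obtain, for $j\leq l$,
\[
 \begin{gathered}
 \limsup_{t\to\infty}t^{-2}\lambda_j(-\Delta_g+B-V_t)\leq\lambda_j(-\Delta-W)+\eta<0,\\
 \lim_{t\to\infty}t^{-2\gamma}\int_MV_t^p\dv=\int_{\Rn}\widetilde W^p\,dx\leq\int_{\Rn}W^p\,dx.
 \end{gathered}
\]
Letting $\eta\downarrow0$, we see that any constant admissible in \eqref{eq:main-CLR} or \eqref{eq:main-LT} is also admissible in the corresponding Euclidean statement. By the definitions of $Y_{k,n}$ and $L^{(k)}_{\gamma,n}$, neither can be improved.
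\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Agmon}
S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes, vol.~29, Princeton University Press, 1982.

\bibitem{AH}
B. Ammann and E. Humbert, \emph{The second Yamabe invariant}, J. Funct. Anal. \textbf{235} (2006), 377--412.

\bibitem{Aubin}
T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{AubinLi}
T. Aubin and Y. Y. Li, \emph{On the best Sobolev inequality}, J. Math. Pures Appl. (9) \textbf{78} (1999), 353--387.

\bibitem{Brouttelande}
C. Brouttelande, \emph{The best-constant problem for a family of Gagliardo--Nirenberg inequalities on a compact Riemannian manifold}, Proc. Edinb. Math. Soc. (2) \textbf{46} (2003), 117--146.

\bibitem{Bucur}
D. Bucur, \emph{Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 1073--1083.

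\bibitem{CM}
J. Ceccon and M. Montenegro, \emph{Optimal $L^p$-Riemannian Gagliardo--Nirenberg inequalities}, Math. Z. \textbf{258} (2008), 851--873.

\bibitem{Cwikel}
M. Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. (2) \textbf{106} (1977), 93--100.

\bibitem{Druet}
O. Druet, \emph{The best constants problem in Sobolev inequalities}, Math. Ann. \textbf{314} (1999), 327--346.

\bibitem{Fefferman}
C. L. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. (N.S.) \textbf{9} (1983), 129--206.

\bibitem{FGL}
R. L. Frank, D. Gontier, and M. Lewin, \emph{Optimizers for the finite-rank Lieb--Thirring inequality}, arXiv:2109.05984 (2021).

\bibitem{FJWX}
R. L. Frank, T. Jin, H.-Y. Wang, and J. Xiong, \emph{Sharp Sobolev inequalities under first moment constraints}, arXiv:2610.20001 (2026).

\bibitem{GGM}
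V. Glaser, H. Grosse, and A. Martin, \emph{Bounds on the number of eigenvalues of the Schr\"odinger operator}, Comm. Math. Phys. \textbf{59} (1978), 197--212.

\bibitem{HV}
E. Hebey and M. Vaugon, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 57--93.

\bibitem{HPP}
E. Humbert, R. Petrides, and B. Premoselli, \emph{Extremising eigenvalues of the GJMS operators in a fixed conformal class}, arXiv:2505.08280 (2025).

\bibitem{Ilyin}
A. A. Ilyin, \emph{Lieb--Thirring inequalities on some manifolds}, J. Spectr. Theory \textbf{2} (2012), 57--78.

\bibitem{Lieb}
E. H. Lieb, \emph{Bounds on the eigenvalues of the Laplace and Schroedinger operators}, Bull. Amer. Math. Soc. \textbf{82} (1976), 751--753.

\bibitem{LT}
E. H. Lieb and W. E. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, Studies in Mathematical Physics, Princeton University Press, 1976, pp.~269--303.

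\bibitem{Rozenblum}
G. V. Rozenblum, \emph{Distribution of the discrete spectrum of singular differential operators}, Dokl. Akad. Nauk SSSR \textbf{202} (1972), 1012--1015.

\bibitem{Shen}
Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier (Grenoble) \textbf{45} (1995), 513--546.

\bibitem{Weyl}
\emph{A Weyl law for conformal eigenvalues and Cwikel--Lieb--Rozenblum inequalities on manifolds}, preprint, arXiv:2612.12858 (2026).

\end{thebibliography}
\end{document}
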